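# Bounds on the Depth of Linear Recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parallel time needed to evaluate $n$ steps of a first-order linear recurrence. The classical algorithm has depth $\log n+\sqrt{2\log n}+O(1)$, while the Boolean analogue, the carry of an addition, has depth $\log n+\log\log n+O(1)$. We show that subtraction cannot bring the arithmetic problem down to the Boolean bound. Every division-free circuit, with arbitrary constants from a field of characteristic zero, needs depth $\log n+\frac14(\log n)^{1/3}$. To our knowledge, this is the first lower bound for unrestricted circuits that exceeds $\log n$ by more than a constant.

We also obtain the tight order $\sqrt{\log n}$ of the second term for circuits without long products, and the tight constant $\sqrt2$ for circuits that are linear in the coefficients. Both classes allow cancellation.

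**Index Terms.** Arithmetic circuit, depth, linear recurrence, Horner expression, lower bounds.

## I. Introduction

Consider the recurrence $y_n=a_n$, $y_{i-1}=a_{i-1}+x_iy_i$. Its final value $y_0$ is the *Horner expression*
$$H_n=a_0+x_1\bigl(a_1+x_2(a_2+\cdots+x_na_n)\bigr)=\sum_{i=0}^n a_i\,x_1x_2\cdots x_i .$$
Computing $H_n$ is a special case of solving a bidiagonal system and of multiplying $2\times2$ matrices. Setting $x_1=\dots=x_n=x$ gives the evaluation of a polynomial. With unlimited parallelism, the time needed is the least depth of a circuit of two-input gates that computes $H_n$. Counting inputs shows that this depth is at least $\log n$, with logarithms to base $2$. The question is how large the excess over $\log n$ must be.

Brent's construction [1] has excess $\sqrt{2\log n}+O(1)$. Munro and Paterson [2] and Maruyama [3] obtained the same bound for polynomial evaluation. If $+$ and $\times$ are read as OR and AND, then $H_n$ is the carry function, and Grinchuk [4] reduced the excess to $\log\log n+O(1)$ using Boolean identities.

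Shamir and Snir [5], and later Coppersmith and Schieber [6], proved depth lower bounds for monotone arithmetic computations. Kosaraju [7] showed that excess $(1-o(1))\sqrt{2\log n}$ is necessary for evaluating a polynomial by additions and multiplications. As far as we know, these arguments do not allow cancellation. The trade-offs of Hyafil and Kung [8] do allow it, but they force only a constant excess. Formula-size bounds such as Kalorkoti's [9] cannot force more, since $H_n$ has a formula of linear size.

This leaves open whether subtraction can reduce the excess to $O(\log\log n)$, or even to $O(1)$. The difficulty appears already in the identity
$$vA+uB=(u+A)(v+B)-AB-uv,$$
which underlies Winograd's inner product algorithm [10]. The first product on the right multiplies and adds in a single step, and its unwanted part may be cancelled anywhere else in the circuit.

In this work we answer the question in the negative: the excess is $(\log n)^{\Theta(1)}$. We do not determine the exponent for unrestricted circuits, where it lies between $1/3$ and $1/2$. We show that it is $1/2$ for two classes of circuits with cancellation.

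The proof tracks a set of gates whose gradients span the gradient of the output, and repeatedly shrinks this set. Measuring dependence on a sparse set of variables goes back to Nechiporuk and, for arithmetic formulas, to Kalorkoti [9]. Removing product gates by passing to the zeros of their factors is also a known device [11], [12]. The new points are a way to impose many such equations without destroying the spanning relation, and the use of Rosenlicht's theorem on units for the factors that cannot be made to vanish.

Section II fixes notation and gives two algebraic lemmas. Section III states the results. The upper bound is recalled in Section IV, and the lower bounds are proved in Section V. Section VI treats linear circuits, and Section VII concludes.

## II. Notations and Preliminaries

A *circuit* over a field $F$ has variables and elements of $F$ as inputs. A *product gate* computes $uv$. A *sum gate* computes $\alpha u+\beta v$ for arbitrary $\alpha,\beta\in F$. The circuit must compute its output as a formal polynomial, and its size is unrestricted.

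A circuit of depth at most $d$ can be unfolded into a tree. Replacing shallow leaves by trees of sum gates, we obtain a *complete formula* of depth $d$, that is, a complete binary tree. Its leaves have *level* $0$ and its root has level $d$. A node of level $t$ has *weight* $2^t$, and the weight of a set of nodes is the sum of their weights.

We identify a node with the polynomial it computes. A node *contains* a variable if that variable labels a leaf of its subtree. An *$x$-monomial* is a polynomial $c\prod_jx_j^{e_j}$ with $c\in F$, possibly zero.

**Definition 1.** The *terms* of a node $G$ are defined recursively. A leaf or a product gate is its own only term. The terms of a sum gate are the terms of its two children.

Thus $G$ is an $F$-linear combination of its terms, and their weights add up to the weight of $G$.

**Definition 2.** A circuit is *linear* if every product gate has an input containing no variable $a_i$. It is *$w$-reduced* if, in the unfolded tree, every node whose $w$ nearest proper ancestors are all product gates computes an $x$-monomial.

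Both properties survive the passage to a complete formula. A $w$-reduced circuit may have high degree in the $a_i$ and may use any cancellation.

The next lemma finds a few variables that keep a polynomial nonzero, whatever happens to the variables far from them.

**Lemma 1.** Let $V$ be a finite set of variables and $(V_G)_{G\in\mathcal G}$ a family of subsets of $V$. Let $\Theta\ne0$ be a polynomial in $V$ over any field. Suppose that $\Theta$ is a sum of at most $A$ summands, each the product of a monomial and a polynomial in the variables of at most $M$ sets $V_G$.

Then there is $U\subseteq V$ with $|U|\le\log A+M$ and the following property. Let $\overline U$ be the union of $U$ and all sets $V_G$ that meet $U$. Viewed as a polynomial in $U$, $\Theta$ has a coefficient that is the product of a nonzero polynomial in $\overline U\setminus U$ and a monomial in $V\setminus\overline U$.

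*Proof.* We maintain a set $U$, initially empty, and a nonzero coefficient $\Theta'$ of $\Theta$ as a polynomial in $U$. We keep $\Theta'$ written as a sum of summands of the stated form, each with its list of sets. A summand has *score* $2^u$, where $u$ is the number of its sets that are disjoint from $U$. The total score is initially at most $A2^M$.

Suppose that some $v\notin\overline U$ has two different powers with nonzero coefficients in $\Theta'$. There are two kinds of summands.

- A summand none of whose sets contains $v$ contributes to only one power of $v$. So one of the two powers receives at most half of the total score of these summands.
- Any other summand has a set that contains $v$, and this set is disjoint from $U$ because $v\notin\overline U$. The summand contributes at most one summand to each power of $v$, and its score is at least halved when $v$ joins $U$.

Add $v$ to $U$, and replace $\Theta'$ by the coefficient of the power chosen in the first item. The total score is at least halved.

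Since $\Theta'\neq0$, the total score stays at least $1$. So the process stops within $\log A+M$ steps. At that point, each $v\notin\overline U$ has the same exponent in all monomials of $\Theta'$, which is the claim. ∎

We also use the following known fact.

**Lemma 2 (Rosenlicht [13]; see also [14]).** Let $E$ be an algebraically closed field, $R$ a finitely generated $E$-algebra that is a domain, and $\Omega\supseteq E$ a field. Every unit of $\Omega\otimes_ER$ has the form $c\otimes r$.

The cited result concerns the tensor product of two finitely generated domains. It applies here because a unit and its inverse involve only a finitely generated subalgebra of $\Omega$.

## III. Main Results

Our first theorem places no restriction on the circuit.

**Theorem 1 (Lower Bound for Unrestricted Circuits).** For all sufficiently large $n$, every circuit computing $H_n$ over a field of characteristic zero has depth at least
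$$\log n+\tfrac14(\log n)^{1/3}.$$

In particular, general arithmetic formulas of size $s$ cannot always be balanced to depth $\log s+O(\log\log s)$. The same lower bound holds for bidiagonal systems and for products of $2\times2$ matrices.

The next theorem shows that only long products can improve on the order $\sqrt{\log n}$.

**Theorem 2 (Lower Bound for Reduced Circuits).** For all sufficiently large $n$ and all integers $1\le w\le(\log n)^{1/3}$, every $w$-reduced circuit computing $H_n$ over a field of characteristic zero has depth at least
$$\log n+\tfrac1{14}\sqrt{(\log n)/w}.$$
For each fixed $w\ge2$, the optimal depth is therefore $\log n+\Theta(\sqrt{\log n})$.

For linear circuits we also determine the constant.

**Theorem 3 (Tight Bound for Linear Circuits).** Over any field, the optimal depth of a linear circuit for $H_n$, or for $\sum_{i=0}^na_ix^i$, is
$$\log n+\sqrt{2\log n}+O(\log\log n).$$

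## IV. Upper Bound

The tightness statements use the classical construction, which we recall for completeness. Write $T_e=e(e+1)/2$.

**Theorem 4 ([1]–[3]).** The polynomial $H_n$ has a linear, $2$-reduced circuit of depth $\log n+\sqrt{2\log n}+O(1)$.

*Proof.* Let $m=2^{T_{e-1}}$, and suppose that $H_{m-1}$ has a circuit of depth at most $T_e$. This holds for $e=1$. For $1\le r\le e$, the polynomial $H_{2^rm-1}$ is a sum of $2^r$ copies of $H_{m-1}$ in shifted variables, each multiplied by a monomial with fewer than $2^{T_e}$ factors. It therefore has depth at most $T_e+1+r$. Taking $r=e$ continues the induction.

Now let $\ell=\lceil\log(n+1)\rceil$ and choose $e$ with $T_{e-1}<\ell\le T_e$. Take $r=\ell-T_{e-1}$ and set the surplus variables to zero. The depth is at most $\ell+e+1<\ell+\sqrt{2\ell}+2$.

Every product gate has an $x$-monomial as an input. A product gate feeds another product gate only inside the computation of an $x$-monomial. So the circuit is linear and $2$-reduced. ∎

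## V. Lower Bound

We may assume that $F$ is algebraically closed. Throughout this section, $k$ and $w$ are positive integers,
$$Q=2^k,\qquad d=\lfloor\log n\rfloor+k,\qquad Q\ge\max\{d,\,24kw\}.\tag{1}$$
These conditions give $k\ge8$, and a complete formula of depth $d$ has $2^d\le nQ$ leaves. A *restriction* replaces some variables by elements of $F$, with nonzero values for the variables $x_j$.

### A. Removing Long Products

**Lemma 3.** If $H_n$ has a circuit of depth at most $d$, then some restriction of at most $n/Q$ variables of $H_n$ has a complete $3k$-reduced formula of depth $d$.

*Proof.* Start with a complete formula. Suppose that the $3k$ nearest ancestors of a node $u$ are product gates and that $u$ is not an $x$-monomial. Then $u$ is not a unit of the ring $F[a,x,x^{-1}]$ in the variables it contains. By the Nullstellensatz, some restriction of these variables makes $u$ zero. It also makes the $3k$-th ancestor $u^*$ of $u$ zero.

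Apply this restriction to the whole formula, and replace the subtree of $u^*$ by a complete tree of sum gates with zero leaves. Repeat until the formula is $3k$-reduced.

Each position in the tree serves as $u^*$ at most once, and the number of variables fixed in that step is at most $Q^{-3}$ times its weight. All gates together have weight $d2^d$. So at most $d2^d/Q^3\le n/Q$ variables are fixed. ∎

### B. Certificates

From now on, $\Phi$ is a complete $w$-reduced formula of depth $d$. It computes a polynomial $f$ obtained from $H_n$ by restricting at most $n/Q$ variables.

Let $I_0$ be the set of $i\in\{1,\dots,n\}$ such that $a_i$ and $x_i$ are both unrestricted and each labels at most $Q^2$ leaves. At most $2^d/Q^2\le n/Q$ variables label more than $Q^2$ leaves, so
$$|I_0|\ge n-2n/Q.$$
Write $\partial_i=\partial/\partial a_i$ and $\nabla_Ig=(\partial_ig)_{i\in I}$. For $i\in I_0$, the derivative $\partial_if$ is a nonzero constant times the product of the unrestricted $x_j$ with $j\le i$.

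**Definition 3.** A *certificate of level $t$* is a pair $(I,\mathcal S)$, where $I\subseteq I_0$ and $\mathcal S$ is a set of nodes of level $t$, such that
$$\nabla_If\in\operatorname{span}\{\nabla_Ig:g\in\mathcal S\}.$$
The span is over the field of rational functions in all variables. The weight of the certificate is $|\mathcal S|2^t$.

Every $a_i$ with $i\in I$ is contained in some node of $\mathcal S$, because $\partial_if\ne0$. Hence
$$|\mathcal S|\,2^t\ge|I|.\tag{2}$$
The main step lowers the weight by a constant factor while keeping almost all of $I$.

**Lemma 4.** Let $(I,\mathcal S)$ be a certificate of level $t\ge(6w+56)k$ and weight $W$, with $|I|\ge n/2$. Then there is a certificate $(I',\mathcal S')$ of level at least $t-(6w+56)k$ and weight at most $3W/4$, with $|I'|\ge|I|-n/Q$.

*Proof.* Note that $W\le2^d\le nQ$. After discarding nodes, we may assume that the vectors $\nabla_Ig$, $g\in\mathcal S$, are linearly independent. Put $N=|\mathcal S|$, and let $\Delta\ne0$ be an $N\times N$ minor of the matrix $(\partial_ig)$. By Cramer's rule there are polynomials $\Delta_g$ with
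$$\Delta\,\nabla_If=\sum_{g\in\mathcal S}\Delta_g\nabla_Ig.\tag{3}$$

We will construct a variety on which $\Delta$ is nonzero and many product gates below $\mathcal S$ are zero or units. On this variety, only one child of each such gate is needed.

**Step 1: Choosing the levels.** Put $L=6kw$ and $h=t-L$. Let the *frontier* $\mathcal G$ be the set of nodes of level $h$ below $\mathcal S$. It has weight $W$, and so does the set of all terms of its nodes.

Choose $\theta\in\{h,h-7k,\dots,h-49k\}$ such that the terms with levels in $(\theta-7k,\theta]$ have total weight at most $W/8$. Put
$$t'=\theta-7k\ge t-(6w+56)k\ge0.$$
Call a term *high* if its level exceeds $\theta$, *middle* if its level lies in $(t',\theta]$, and *low* otherwise. High terms are product gates. If there are $J$ of them, then
$$J\le W2^{-\theta},\qquad|\mathcal G|\le W2^{-\theta}.\tag{4}$$

**Step 2: Marking variables.** Put $b=2^\theta/Q^3$ and $B=\lfloor|I|/b\rfloor$. Divide the first $Bb$ elements of $I$ into $B$ runs of $b$ consecutive elements. Choose one index from each run, uniformly and independently, and call these indices $j_1<\dots<j_B$. The variables $x_{j_1},\dots,x_{j_B}$ are *marked*.

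The number of marked variables contained in a frontier node is a sum of independent indicators with mean at most $2^h/b$. Put $R=6\cdot2^h/b$, so that $R\ge6Q^3>d$. By the Chernoff bound, this number exceeds $R$ with probability at most $2^{-R}$. We can therefore fix a choice for which every frontier node contains at most $R$ marked variables.

The indices $j_\beta$ cut $I$ into *blocks* $0,1,\dots,B$, where block $\beta\geq1$ starts at $j_\beta$. Each block has at most $2b$ elements. For $i$ in block $\beta$,
$$\partial_if=p_iY_\beta,\qquad Y_\beta=x_{j_1}\cdots x_{j_\beta},\tag{5}$$
where $Y_0=1$ and $p_i$ involves no marked variable.

Call a node of level $t'$ *dirty* if it contains a marked variable. There are at most $Q^2n/b$ dirty nodes, and together they have at most $Q^2n2^{t'}/b=n/Q^2$ leaves. Let $I_1$ be the set of $i\in I$ such that no dirty node contains $a_i$. Then
$$|I_1|\ge|I|-n/Q^2.\tag{6}$$

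**Step 3: Protecting the minor.** Put $D=2^{L-6k+1}$. Since $\Phi$ is $w$-reduced, each $g\in\mathcal S$ is a sum of at most $2^{LD}$ expressions of the form
$$(\text{an $x$-monomial})\times(\text{a product of at most $D$ frontier nodes}).\tag{7}$$
This count is proved in the Appendix.

The derivations $\partial_i$ treat $x$-monomials as constants. Expanding the determinant by linearity in each row, we write $\Delta$ as a sum of at most $2^{NLD}$ summands. Each is an $x$-monomial times a polynomial in the variables contained in at most $ND$ frontier nodes.

Apply Lemma 1 to $\Delta$. Take $V$ to be the set of marked variables, $V_G$ the marked variables contained in $G\in\mathcal G$, and the coefficient field to be that of the rational functions in all other variables. Since $|\mathcal G|=N2^L$ and $4L\le Q$, we obtain $U$ with
$$|U|\le2NLD=4L|\mathcal G|/Q^6\le|\mathcal G|/Q^5.$$

Call a frontier node *protected* if it contains a variable of $U$. There are at most $Q^2|U|$ protected nodes, so their weight is at most $W/Q^3$. Moreover, $|\overline U|\le2Q^2R|U|$, which gives
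$$2b\,|\overline U|\le24Q^22^h|U|\le24W/Q^3\le24n/Q^2.\tag{8}$$

**Step 4: Constructing the variety.** Let $z$ be the tuple of marked variables outside $\overline U$. Let $K$ be the field of rational functions over $F$ in all variables other than $z$, and let $\Omega$ be its algebraic closure. Every node is a polynomial in $z$ over $K$.

Start with the torus $X$ of all points $z$ with nonzero coordinates in $\Omega$. Go through the high terms $P$ of the unprotected frontier nodes, in any order.

- If $P$ is zero or a unit in the coordinate ring $\Omega[X]$, do nothing.
- Otherwise, some child $e$ of $P$ vanishes somewhere on $X$ but not everywhere. *Select* $e$, and replace $X$ by an irreducible component of $X\cap\{e=0\}$.

Each selection lowers the dimension by exactly one and makes $P$ zero. Zeros and units remain so when $X$ shrinks. Thus the final $X$ is irreducible, every high term of an unprotected frontier node is zero or a unit on it, and
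$$\dim X\ge B-|\overline U|-J.\tag{9}$$

Let $E\subseteq\Omega$ be the algebraic closure of the field generated over $F$ by the coefficients of the selected nodes, viewed as polynomials in $z$. Each successive $X$ is defined over $E$, because irreducible components over an algebraically closed field remain irreducible under field extension. Hence $\Omega[X]=\Omega\otimes_EE[X]$.

We claim that
$$\Delta\neq0\quad\text{in }\Omega[X].\tag{10}$$
Let $\Omega_0\subseteq\Omega$ be the algebraic closure of the field of rational functions in the variables outside $z$ and $U$. No selected node contains a variable of $U$, so $E\subseteq\Omega_0$. Choose a point $\xi\in X$ with coordinates in $E$.

Then $\Delta(\xi)$ is a polynomial in $U$ with coefficients in $\Omega_0$. By Lemma 1, one of these coefficients is a nonzero element of $\Omega_0$ times a monomial in the nonzero coordinates of $\xi$. The variables $U$ are algebraically independent over $\Omega_0$, so $\Delta(\xi)\ne0$. This proves (10).

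**Step 5: Choosing the new nodes.** Call a node *kept* if it is protected, a middle term, or selected. Kept nodes have level at least $t'$. Let $\mathcal S'$ consist of the nodes of level $t'$ that lie in the subtree of a kept node and are not dirty.

A selected node has half the weight of its parent, and each high term has at most one selected child. So the weight of $\mathcal S'$ is at most
$$W/Q^3+W/8+W/2\le3W/4.$$
The nodes of $\mathcal S'$ contain no marked variable, and therefore belong to $K$.

For $\lambda\in\Omega^{I_1}$, put $\partial_\lambda=\sum_i\lambda_i\partial_i$. In characteristic zero, $\partial_\lambda$ extends uniquely from $K$ to $\Omega$. We let it act on $\Omega[z,z^{-1}]$ coefficientwise. Define the vector space
$$\mathcal D=\{\lambda\in\Omega^{I_1}:\partial_\lambda g=0\text{ for all }g\in\mathcal S'\}.$$

Let $\lambda\in\mathcal D$. By the definition of $I_1$, the derivation $\partial_\lambda$ kills every node in the subtree of a dirty node. It also kills the nodes of $\mathcal S'$, and hence every kept node. In particular, it kills the coefficients of the selected nodes, and so it vanishes on $E$. It therefore induces the derivation $\partial_\lambda\otimes1$ of $\Omega[X]=\Omega\otimes_EE[X]$.

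Now consider the terms of an unprotected frontier node $G$.

- Middle terms are kept, so $\partial_\lambda$ kills them.
- A low term that contains a marked variable lies in the subtree of a dirty node, so $\partial_\lambda$ kills it.
- The other low terms together contribute one element $\sigma_G\in K$ to $G$.
- By Lemma 2, each high term $P$ equals $c_P\otimes r_P$ in $\Omega[X]$. We take $c_P=0$ if $P$ is zero on $X$.

Let $\mathcal D_0\subseteq\mathcal D$ be defined by the equations $\partial_\lambda\sigma_G=0$ and $\partial_\lambda c_P=0$ for all these $G$ and $P$. The equations are linear in $\lambda$, so $\mathcal D_0$ has codimension at most $|\mathcal G|+J$ in $\mathcal D$.

For $\lambda\in\mathcal D_0$, the derivation $\partial_\lambda$ kills every frontier node in $\Omega[X]$, and hence every $g\in\mathcal S$. Since $\Omega[X]$ is a domain, (3) and (10) give
$$\partial_\lambda f=0\quad\text{in }\Omega[X]\qquad(\lambda\in\mathcal D_0).\tag{11}$$

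**Step 6: Deleting a few blocks.** By (5),
$$\partial_\lambda f=\sum_{\beta=0}^B\varphi_\beta(\lambda)Y_\beta,\qquad\varphi_\beta(\lambda)=\sum_{i\in I_1\cap\text{block }\beta}\lambda_ip_i\in\Omega.$$
The marked variables are ratios of consecutive $Y_\beta$, so the $Y_\beta$ generate the function field of $X$ over $\Omega$. Some $\dim X$ of them are thus algebraically independent, and together with $Y_0=1$ these are linearly independent.

By (9), the space of linear relations among $Y_0,\dots,Y_B$ on $X$ has dimension at most $|\overline U|+J$. By (11), the linear map $\varphi=(\varphi_0,\dots,\varphi_B)$ sends $\mathcal D_0$ into this space. Using (4), we get
$$\dim\varphi(\mathcal D)\le|\overline U|+2J+|\mathcal G|\le\rho,\qquad\rho:=|\overline U|+3W2^{-\theta}.$$

Choose at most $\rho$ coordinates such that the projection onto them is injective on $\varphi(\mathcal D)$. Obtain $I'$ by removing the corresponding blocks from $I_1$. By (6) and (8),
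$$|I|-|I'|\le\frac n{Q^2}+2b\rho\le\frac n{Q^2}+\frac{24n}{Q^2}+\frac{6W}{Q^3}\le\frac{31n}{Q^2}\le\frac nQ.$$

If $\lambda\in\mathcal D$ is supported on $I'$, then the chosen coordinates of $\varphi(\lambda)$ vanish, and so $\varphi(\lambda)=0$. By linear duality, the restriction of each functional $\varphi_\beta$ to $\Omega^{I'}$ lies in the $\Omega$-span of the vectors $\nabla_{I'}g$, $g\in\mathcal S'$.

Multiplying by $Y_\beta$ and summing shows that $\nabla_{I'}f$ lies in their span over $\Omega(z)$. Solvability of a linear system is unchanged by field extension, so it lies in their span over $K(z)$. Thus $(I',\mathcal S')$ is the required certificate. ∎

### C. Completing the Proofs

**Lemma 5.** Under assumption (1), a formula $\Phi$ as above can exist only if $d<3(6w+56)k^2$.

*Proof.* Suppose otherwise. The pair consisting of $I_0$ and the root is a certificate of level $d$ and weight at most $nQ$. There are enough levels to apply Lemma 4 a total of $3k$ times. Throughout, the index set has size at least $n-(3k+2)n/Q\ge n/2$. The final weight is at most
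$$(3/4)^{3k}nQ=(27/32)^kn<n/2,$$
which contradicts (2). ∎

*Proof of Theorem 1.* Take $k=\lceil\frac14(\log n)^{1/3}\rceil$ and $w=3k$. For large $n$, assumption (1) holds and
$$3(6w+56)k^2=54k^3+168k^2\le\log n\le d.$$
By Lemmas 3 and 5, no circuit of depth at most $d$ computes $H_n$. So the depth is at least $d+1>\log n+k$. ∎

*Proof of Theorem 2.* Take $k=\lceil\frac1{14}\sqrt{(\log n)/w}\,\rceil$, so that $k\ge\frac1{14}(\log n)^{1/3}$. For large $n$, uniformly in $w$, assumption (1) holds and
$$3(6w+56)k^2\le186wk^2\le\log n\le d.$$
Apply Lemma 5 with the empty restriction. As before, the depth exceeds $\log n+k$. Tightness for fixed $w\geq2$ follows from Theorem 4. ∎

**Remark 1.** The exponent $1/3$ comes from three factors of order $k$. The proof uses $3k$ rounds, each round passes about $6k$ sum gates on a path, and Lemma 3 guarantees a sum gate only once in every $3k$ levels. Theorem 2 is the case in which the last factor is replaced by $w$.

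## VI. Linear Circuits

For linear circuits, a comparison of rank with degree suffices.

*Proof of Theorem 3.* The upper bound is Theorem 4. For the lower bound, substitute $x_j=x$ for all $j$ and take a complete linear formula of depth $d$. Every node has the form $g=g_*(x)+\sum_ia_ig_i(x)$. Let $V_g$ be the $F$-span of the polynomials $g_i$.

At level $t$, all $g_i$ have degree less than $2^t$. We claim that
$$\dim V_g\le(m+1)2^{t-m}\qquad\text{whenever }t\ge T_m.\tag{12}$$
For $m=0$, this is the degree bound. For $m\ge1$, consider the terms of $g$.

The terms of level at most $t-m$ contribute only polynomials of degree less than $2^{t-m}$. Together they contribute dimension at most $2^{t-m}$.

Any other term $P$ is a product gate of some level $\tau$ with $\tau-1\ge t-m\ge T_{m-1}$. By linearity, $V_P$ is the space of one child multiplied by a fixed polynomial. By induction, $\dim V_P\le m2^{\tau-m}$. The weights of the terms add up to $2^t$, so these terms contribute at most $m2^{t-m}$. This proves (12).

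At the root, $\dim V_g=n+1$, and in particular $d\ge\log n$. Take the largest $m$ with $T_m\le\log n$, so that $m=\sqrt{2\log n}-O(1)$. Then (12) gives
$$d\ge\log n+m-\log(m+1)=\log n+\sqrt{2\log n}-O(\log\log n).\qquad∎$$

## VII. Conclusion

Over a field of characteristic zero, the depth of an $n$-step linear recurrence exceeds $\log n$ by at least $\frac14(\log n)^{1/3}$, whatever constants and cancellations are used. The $\log\log n$ excess of Boolean carry computation therefore has no arithmetic counterpart. The classical excess $\sqrt{2\log n}$ has the right order for circuits without long products, and the right constant for linear circuits.

Whether the exponent $1/3$ can be raised to $1/2$ for all circuits remains open. Our proof of Theorem 1 also does not cover division, positive characteristic, or the case in which all the $x_j$ are equal.

## Appendix: Proof of the Expansion (7)

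Expand $g\in\mathcal S$ from the top, choosing one child of each sum gate and both children of each product gate. Stop at a node if it belongs to the frontier, or if it is preceded by $w$ consecutive product gates on its path from $g$. A node of the second kind computes an $x$-monomial.

Each sequence of choices gives a tree. By distributivity, $g$ is a linear combination, over these trees, of the products of their leaves.

Consider a path with $\ell$ edges from the root to a leaf of such a tree, where $1\le\ell\le L$. Among its first $\ell-1$ gates, no $w$ consecutive gates are all products, since the expansion would have stopped earlier. So the number of product gates on the path is at most
$$\ell-\left\lfloor\frac{\ell-1}w\right\rfloor\le L-\left\lfloor\frac{L-1}w\right\rfloor=L-6k+1.$$

The tree branches only at product gates, so it has at most $2^{L-6k+1}=D$ leaves. It therefore has at most $LD$ sum gates. Listing the choices at the sum gates in depth-first order encodes the trees by a prefix-free set of binary strings of length at most $LD$. Hence there are at most $2^{LD}$ trees. ∎
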